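# Near-Optimal Complexes for $\ell_\infty$ Persistent Homology in All Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltramo and Skraba constructed flag filtrations that reproduce the $\ell_\infty$-Čech persistence diagrams of a point set in homological degrees zero and one, and asked for complexes that work in higher degrees. We give such complexes for all degrees at once, without any general position assumption. For $n$ points in fixed dimension $d\ge 2$, the Čech filtration is homotopy equivalent to a filtered CW complex with $O(n^{\lfloor d/2\rfloor})$ cells, and this order is optimal. It is also homotopy equivalent to an explicit filtered flag complex that is larger by a polylogarithmic factor. In odd dimensions both complexes are smaller than the worst-case $\ell_\infty$-Voronoi diagram. In particular, the $\ell_\infty$-Čech diagrams of $n$ points in $\mathbb R^3$ have $O(n)$ points in total.

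## 1. Introduction

The Čech filtration of a set $S$ of $n$ points in $\mathbb R^d$ records the topology of a union of growing balls. In the Euclidean metric it can be replaced by the Alpha filtration, which has $O(n^{\lceil d/2\rceil})$ simplices for generic $S$. Beltramo and Skraba [4] showed that this replacement fails in the $\ell_\infty$ metric, already for $d=3$. Their main result is that two flag filtrations, the Alpha flag and Minibox filtrations, have the correct diagrams in degrees zero and one. Both can be wrong in degree two, and [4] leaves open whether other complexes can be used there.

We answer this question and determine how small such a complex can be. Throughout, $d\ge2$ is fixed, $m=\lfloor d/2\rfloor$, implied constants depend only on $d$, and $S$ is an arbitrary set of $n\ge 2$ points. The results are the following.

- The Čech filtration is homotopy equivalent to a filtered CW complex with $O(n^m)$ cells, indexed by $\ell_\infty$-Delaunay simplices (Theorems 3.2 and 3.3). We call it the *Pin complex*.
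- The largest possible total number of points in the Čech diagrams is $\Theta(n^m)$, so the size of the Pin complex has optimal order (Corollary 3.4).
- The Čech filtration is homotopy equivalent to a filtered flag complex with $O(n^m\log^{4d}n)$ simplices (Theorem 4.4 and Proposition 4.5). We call it the *Dyadic complex*.
- In every degree, the Alpha, Alpha flag and Minibox diagrams contain the Čech diagram (Proposition 5.1). This confirms a pattern observed in the experiments of [4].
- All Čech diagrams can be computed in $O(n^{\omega m}\operatorname{polylog}n)$ time, where $\omega>2$ is any achievable matrix multiplication exponent (Corollary 6.2).

The closest quantitative results are those of Boissonnat, Sharir, Tagansky and Yvinec [7]. They showed that a union of $n$ congruent axis-parallel cubes has worst-case complexity $\Theta(n^{\lfloor d/2\rfloor})$. This concerns one radius. For the $\ell_\infty$-Voronoi diagram, which describes all radii, they obtained $\Theta(n^{\lceil d/2\rceil})$. We show that the smaller exponent governs the topology of the whole filtration. The Euclidean analogue is false: Edelsbrunner and Pach [10] found Čech complexes with Betti numbers of order $n^{\lceil d/2\rceil}$.

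Other exact reductions are available. For points without ties, the Scarf complex [3] of the $2d$ signed coordinates gives the correct homology in all degrees, with a size bound of $O(n^d)$. The reduced and distilled Vietoris–Rips filtrations [13, 14] preserve one chosen degree in any finite metric space. The sparse filtrations of [9, 17] are small but approximate.

We borrow several ideas. Partitioning a complex into intervals follows the discrete Morse theory of [1, 11]. Dropping two dimensions when one point supports two facets comes from [7]; we count the remaining configurations by an Euler characteristic. The Dyadic complex is modelled on the hierarchical bases of sparse grids [8], and the complex $\Lambda^-$ of Section 4 is an upper Koszul complex [15].

**Outline.** Section 2 contains the definitions. Sections 3 and 4 treat the Pin and Dyadic complexes, and Section 5 returns to the complexes of [4]. Section 6 gives the algorithm, and Section 7 lists what remains open. One technical lemma is proved in the Appendix.

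## 2. Preliminaries

**Filtrations.** In the $\ell_\infty$ metric the Čech and Vietoris–Rips complexes coincide [4]:
$$K^{\check C}_r=\{\emptyset\ne\sigma\subseteq S\mid \operatorname{diam}_\infty\sigma\le 2r\},\qquad r\ge0 .$$
The Alpha complex $K^A_r$ is the nerve of the sets $\overline{B_r(p)}\cap V_p$, where $V_p$ is the closed $\ell_\infty$-Voronoi region of $p\in S$.

We call two filtrations *homotopy equivalent* if they are joined by a zigzag of maps that commute with the inclusions and are homotopy equivalences for every $r$. They then have the same persistence diagrams in all degrees, over every field.

**Topological tools.** All complexes and posets are finite. The empty space is not contractible. We use three facts.

- **(T1)** *Nerve theorem* [6]. If a regular cell complex is covered by subcomplexes all of whose non-empty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.
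- **(T2)** *Quillen's fibre lemma* [6]. An order-preserving or order-reversing map of posets $\varphi:P\to P'$ induces a homotopy equivalence of order complexes if every $\varphi^{-1}(P'_{\ge x})$ is contractible.
- **(T3)** Let $L\subseteq K$ be simplicial complexes. If adding or removing a fixed vertex $z$ pairs up the simplices of $K\setminus L$, then $K$ collapses to $L$. Indeed, the pairs can be removed in order of decreasing dimension.

**Sides and boxes.** Sort $S$ in each coordinate, breaking ties arbitrarily, and identify each point with its vector of ranks in $[1,n]^d$. From now on intervals consist of integers, and distinct points differ in every coordinate. Let $\xi_i(v)$ be the original $i$-th coordinate of the point of rank $v$ in direction $i$. Let $h$ be minimal with $2^h>n$.

A *side* is an interval $[u,v]\subseteq[0,2^h]$ labelled by a direction $i$. Its *length* is $\xi_i(v)-\xi_i(u)$ if $[u,v]\subseteq[1,n]$, and $\infty$ otherwise. A *box* is a product of $d$ sides, one per direction, and its *width* is the largest of their lengths. The bounding box $\operatorname{box}(\sigma)$ therefore has width $\operatorname{diam}_\infty\sigma$. A *facet* is a signed direction $f=\pm i$. The *$f$-end* of a box, or of a side in direction $i$, is the upper endpoint in that direction if $f=+i$, and the lower one if $f=-i$.

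A total order $\prec$ on all sides is *admissible* if $E\prec E'$ whenever $E\subsetneq E'$ have the same direction. The *metric order* sorts sides by length, then by $v-u$, and then in a fixed arbitrary way. It is admissible.

**Pins.** Fix an admissible order. To each $\sigma\subseteq S$ with $|\sigma|\ge2$ we attach the following *data*.

- The *top side* $t$ is the $\prec$-largest side of $\operatorname{box}(\sigma)$. Its direction is $a$.
- The points $p,q\in\sigma$ are at the upper and lower endpoints of $t$.
- For each direction $i$, put $\epsilon_i=\operatorname{sign}(p_i-q_i)$, and let $y^i$ be the point $x\in\sigma$ maximising $\epsilon_ix_i$.
- The box $Q(\sigma)$ has as its $i$-th side the largest side $\preceq t$ in direction $i$ whose $(\epsilon_i i)$-end is $y^i_i$.

Thus $y^a=p$, the $a$-th side of $Q(\sigma)$ is $t$, and $\sigma\subseteq Q(\sigma)$. The signs are chosen so that
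$$q\ne y^i\quad\text{for all } i. \tag{1}$$
Put $\operatorname{pin}(\sigma)=\{q,y^1,\dots,y^d\}$. For a single point put $\operatorname{pin}(\{x\})=Q(\{x\})=\{x\}$. A simplex $\pi$ is *critical* if
$$\operatorname{pin}(\pi)=\pi=Q(\pi)\cap S .$$

**Rounding.** Let $\mu$ assign to each facet $f$ a number $\mu_f\in\{1,2,4,\dots,2^h\}$. For a side or box $E$, obtain $E^\mu$ by rounding each $f$-end outward to a multiple of $\mu_f$. With $\prec$ the metric order, write $E\prec_\mu F$ if $E^\mu\prec F^\mu$, or if $E^\mu=F^\mu$ and $E\prec F$. Rounding preserves inclusion, so $\prec_\mu$ is admissible. We write $Q_\mu$ for the boxes it defines.

**Dyadic cells.** For $v\in[1,n]$ let $\lambda(v)$ be the largest power of two dividing $v$. The *parents* of $v$ are those of $v\pm\lambda(v)$ that lie in $[1,n]$. They have larger $\lambda$ than $v$. If there are two, they are consecutive multiples of $2\lambda(v)$, so one is a parent of the other. Hence the sets consisting of a number and some of its parents form a simplicial complex $\Gamma$. Each simplex has a unique vertex of least $\lambda$, its *root*.

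Listing its $2d$ ends identifies a box in $[1,n]^d$ with a vertex of the product cell complex $\Gamma^{2d}$. For a set $\mathcal B$ of such boxes, let $P(\mathcal B)$ consist of the cells of $\Gamma^{2d}$ with all vertices in $\mathcal B$. Each of these cells has a smallest and a largest vertex under inclusion of boxes. It also has a *root*, formed by the roots of its factors.

Let $\mathcal O$ be the set of boxes in $[1,n]^d$ that contain a point of $S$. For $\mathcal B\subseteq\mathcal O$, let $\mathcal B_r$ be the set of its members of width at most $2r$. An *ancestor* of a box is obtained by replacing each end by a parent zero or more times.

**New complexes.** The *Pin complex* has one cell for each critical simplex of the metric order. Its attaching maps are constructed in Theorem 3.2.

A box $B\in\mathcal O$ is a *seed* if, for some $\mu$ and some simplex $\pi$ critical for $\prec_\mu$, each $f$-end of $B$ differs from the $f$-end of $Q_\mu(\pi)^\mu$ by $0$ or $\pm\mu_f/2$. Let $\mathcal A\subseteq\mathcal O$ be the set of ancestors of seeds that lie in $\mathcal O$. The *Dyadic complex* $K^{Dy}_r$ is the barycentric subdivision of $P(\mathcal A_r)$. Being a barycentric subdivision, it is a flag complex.

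## 3. Equivalence of Pin Complexes

We first show that the fibres of the map $\operatorname{pin}$ are intervals. The critical simplices are then exactly the fibres with one member.

**Lemma 3.1.** *For every admissible order, $\operatorname{pin}(\tau)=\operatorname{pin}(\sigma)$ if and only if $\operatorname{pin}(\sigma)\subseteq\tau\subseteq Q(\sigma)\cap S$. In this case $\tau$ and $\sigma$ have the same data.*

*Proof.* Single points are clear, so let $|\sigma|\ge2$. Suppose that $\tau$ satisfies the inclusions. Every side of $\operatorname{box}(\tau)$ is contained in a side of $Q(\sigma)$ and so is $\preceq t$. Since $p,q\in\tau$, the $a$-th side equals $t$. Thus $\tau$ has the same $t,p,q,\epsilon$ as $\sigma$. Each $y^i$ lies in $\tau$ and is extreme in $Q(\sigma)$, so the remaining data agree as well.

In particular, every simplex has the same data as its set of pins. So $\operatorname{pin}(\tau)=\operatorname{pin}(\sigma)$ implies $\tau\subseteq Q(\tau)=Q(\sigma)$. $\square$

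**Theorem 3.2.** *The Čech filtration is homotopy equivalent to a filtered CW complex with one $k$-cell for each critical $k$-simplex $\pi$ of the metric order. This cell enters at $r=\frac12\operatorname{diam}_\infty\pi$, and $\pi\in K^A_r$ at that radius.*

*Proof.* List the fibres of $\operatorname{pin}$ with the single points first. Sort the others by top side, and then by $\sum_i\epsilon_iy^i_i$.

Let $\tau\subseteq\sigma$ have at least two points. Its top side is at most that of $\sigma$. If the top sides agree, then so do $p,q,\epsilon$. The sum for $\tau$ is then at most the sum for $\sigma$, with equality only if the pins agree. Hence every initial segment of the list forms a subcomplex. The diameter is the length of the top side, so each $K^{\check C}_r$ is one of these subcomplexes.

We build a CW complex, and a cellular homotopy equivalence $\varphi$ to it, along the list. If the next fibre has more than one member, then by Lemma 3.1 and (T3) the new subcomplex collapses to the previous one. We extend $\varphi$ by composing with the resulting cellular retraction. If the next fibre is $\{\pi\}$, we attach a cell along $\varphi|_{\partial\pi}$ and extend $\varphi$ by its characteristic map. Both steps preserve homotopy equivalence and leave $\varphi$ unchanged on earlier stages. This gives the required equivalence.

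For the last claim, let $|\pi|\ge2$. In the original coordinates, take the cube $C$ of side length $2r$ whose $(\epsilon_ii)$-facet passes through $y^i$ for every $i$. All points of $\pi$ lie on $\partial C$. Suppose that $x\in S$ lies in the interior of $C$. In each direction $i$, the side spanned by $x$ and $y^i$ has its $(\epsilon_ii)$-end at $y^i_i$ and is shorter than $t$. So $x\in Q(\pi)\cap S=\pi$, a contradiction. The centre of $C$ therefore lies in $\overline{B_r(x)}\cap V_x$ for all $x\in\pi$. $\square$

**Number of critical simplices.** The count is needed for the rounded orders too, so we prove it for all admissible orders.

**Theorem 3.3.** *Every admissible order has $O(n^m)$ critical simplices. For $k\ge1$, the number of critical $k$-simplices is $O(n^{\min\{k,m\}})$, and it is zero for $k>d$.*

*Proof.* **Step 1: slices.** A *slice* is a triple $(X,o,I)$ such that:

- $X\subseteq[1,n]^d$ is a set of points that pairwise differ in every coordinate, and $o\in X$;
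- $I\subsetneq\{1,\dots,d\}$ is a set of *free* directions;
- in each direction $i\notin I$, the point $o$ is the highest or the lowest point of $X$.

Note that $|X|\le n$. For sets $\sigma$ with $o\in\sigma\subseteq X$, define the data as in Section 2, with two changes. First, if $o$ is at the lower endpoint of $t$, exchange the names of $p$ and $q$ before defining the signs. Second, for $i\notin I$, choose $\epsilon_i$ so that $o$ maximises $\epsilon_ix_i$ on $X$. Then $y^i=o$ for $i\notin I$, so $o$ is a pin.

We have $q\ne o$, so (1) still holds. If $a\notin I$, then $o$ is at an endpoint of $t$, so $p=o$. Hence $y^a=p$ and $\epsilon_a=\operatorname{sign}(p_a-q_a)$ in all cases. The proof of Lemma 3.1 now applies unchanged to the subsets of $X$ containing $o$. Define critical sets with $X$ in place of $S$.

Let $T_j$ be the largest number of critical sets of size at least two in a slice with $|I|\le j$. Put $T_j=0$ for $j<0$. We claim that
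$$T_j\le 1+4\cdot3^d\,(T_{j-1}+nT_{j-2})\qquad(0\le j\le d-1). \tag{2}$$

**Step 2: full sets.** A critical set has at most $|I|+2$ points. Call it *full* if it has exactly that many, and *deficient* if it has fewer, but at least two.

Assume $|X|\ge2$. The sum of $(-1)^{|\sigma|}$ over all $\sigma$ with $o\in\sigma\subseteq X$ is zero. So is the sum over any interval with more than one member. Hence the sum over the critical sets, including $\{o\}$, is zero. All full sets contribute the same sign, so
$$\#\text{full}\le\#\text{deficient}+1. \tag{3}$$

**Step 3: deficient sets.** Let $\pi$ be deficient. By (1), one of the following holds.

- (i) $y^i=o$ for some $i\in I$. Put $y=o$.
- (ii) Case (i) fails, and $y^i=y^{i'}$ for two distinct $i,i'\in I$. Let $y$ be this point.

Put $D=\{i\in I\mid y^i=y\}$ and $I'=I\setminus D$. Define a point $o'$ to agree with $o$ outside $I$ and with $y$ on $D$. On $I'$, let it agree with $y$ if $p=y$, and with $o$ otherwise. Set
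$$X'=\{o'\}\cup\{x\in X\setminus\{o,y\}\mid \epsilon_ix_i<\epsilon_io'_i\text{ for all }i\in D\},\qquad \pi'=(\pi\setminus\{o,y\})\cup\{o'\}.$$
Then $(X',o',I')$ is a slice and $q\in\pi'\subseteq X'$. We show that $\pi'$ is critical in it.

We have $\operatorname{box}(\pi')\subseteq\operatorname{box}(\pi)$. For each $i$, the $(\epsilon_ii)$-end of $\operatorname{box}(\pi)$ is still attained in $\pi'$: by $o'$ if $i\notin I'$, and by $y^i\notin\{o,y\}$ if $i\in I'$. Since $q\in\pi'$, the top side of $\pi'$ is again $t$.

The signs outside $I'$ are unchanged, by the construction of $X'$. For the signs on $I'$ there are two cases.

- If $p\notin\{o,y\}$, then neither $o$ nor $o'$ is at an endpoint of $t$. So $p$ and $q$ keep their names.
- If $p\in\{o,y\}$, then $a\notin I'$ and $o'$ takes the role of $p$. By definition, $o'$ agrees with $p$ on $I'$.

In both cases the signs are unchanged. Thus $Q(\pi')=Q(\pi)$ and
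$$\operatorname{pin}(\pi')=\{q,o'\}\cup\{y^i\mid i\in I'\}=\pi'.$$
Finally, $Q(\pi)\cap X=\pi$ gives $Q(\pi')\cap X'=\pi'$. So $\pi'$ is critical.

Given $y$, the new slice is determined by $D$, the signs on $D$, and whether $p=y$. These are at most $2\cdot3^d$ choices, and together with $\pi'$ they determine $\pi$. In case (i) there is one choice of $y$ and $|D|\ge1$. In case (ii) there are at most $n$ choices and $|D|\ge2$. With (3), this proves (2). By induction, $T_j=O(n^{\lfloor j/2\rfloor})$.

**Step 4: the set $S$.** The sum of $(-1)^{|\sigma|}$ over non-empty $\sigma\subseteq S$ is $-1$. As in Step 2, the number of critical $d$-simplices is therefore at most one more than the number of all other critical simplices.

Among the others, $n$ are vertices. By (1), each remaining $\pi$ has a point $y$ for which $D=\{i\mid y^i=y\}$ has at least two elements. Consider the slice with
$$o=y,\qquad I=\{1,\dots,d\}\setminus D,\qquad X=\{x\in S\mid\epsilon_ix_i\le\epsilon_iy_i\text{ for all }i\in D\}.$$
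Since $y\ne q$, the set $\pi$ has the same data in this slice, and it is critical there. So there are at most $3^dnT_{d-2}=O(n^m)$ such simplices. This proves the first claim.

A critical simplex has at most $d+1$ points. For a critical $k$-simplex there are $O(n^k)$ choices of $a$, $\epsilon$ and $y^1,\dots,y^d$. Suppose that $\pi$ and $\pi'$ share these choices and have top sides $t\preceq t'$. Then $q\in Q(\pi)\subseteq Q(\pi')$, so $q\in\pi'$, and (1) gives $q=q'$. This proves the second claim. $\square$

The lower bound uses a join of matched clusters, a type of construction that appears in Goff [12].

**Corollary 3.4.** *The maximum, over all sets $S$ of $n$ points, of the total number of off-diagonal points in the Čech diagrams is $\Theta(n^m)$. For some $S$, every filtered CW complex with these diagrams has $\Omega(n^m)$ cells.*

*Proof.* The diagrams of a filtered CW complex have at most as many points as it has cells. So the upper bound follows from Theorems 3.2 and 3.3, and it remains to find $S$ with a Betti number of order $n^m$.

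Let $s=\lfloor n/(2m)\rfloor\ge 1$ and $0<\delta<1/s$. Consider the planar points
$$a_j=(1+j\delta,\,1-j\delta),\qquad b_j=(-1+j\delta,\,-1-j\delta),\qquad 1\le j\le s .$$
We have $\|a_j-b_l\|_\infty=2+|j-l|\delta$. At radius $1$, their Čech complex consists of two simplices joined by $s$ disjoint edges. It is homotopy equivalent to a wedge of $s-1$ circles.

Place a copy of this set in each of $m$ mutually orthogonal coordinate planes. Points of different copies are at distance less than $2$. So the Čech complex at radius $1$ is the join of the $m$ planar complexes, and its Betti number in degree $2m-1$ is $(s-1)^m$. Put the remaining points far away. $\square$

## 4. Equivalence of Dyadic Complexes

Theorem 3.2 gives no control over the attaching maps, so subdividing the Pin complex need not produce a small simplicial complex. Instead we start from $P(\mathcal O_r)$ and delete most of its vertices. In this section $\prec$ is the metric order.

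**Lemma 4.1.** *The filtrations $P(\mathcal O_r)$ and $K^{\check C}_r$ are homotopy equivalent.*

*Proof.* We first show that the subcomplex $\Gamma[J]$ induced on a non-empty interval $J\subseteq[1,n]$ is contractible. Delete its vertices in order of increasing $\lambda$. If $v$ is next and another vertex remains, that vertex is a multiple of $\lambda(v)$. Hence $v$ has a parent in $J$. The current link of $v$ is the non-empty simplex on its parents in $J$, so deleting $v$ preserves the homotopy type.

Now send a cell of $P(\mathcal O_r)$ with smallest vertex $B$ to the simplex $B\cap S$ of $K^{\check C}_r$. This map of face posets is order-reversing and commutes with the inclusions. The preimage of $\{\tau\mid\tau\supseteq\sigma\}$ is the face poset of $P(\{B\in\mathcal O_r\mid B\supseteq\sigma\})$. This complex is covered by the subcomplexes
$$P(\{B\mid\operatorname{box}(\sigma)\subseteq B\subseteq B'\}),\qquad B'\in\mathcal O_r,\quad B'\supseteq\sigma .$$
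Each of them is a product of complexes $\Gamma[J]$ and is contractible. The family is non-empty, since $\operatorname{box}(\sigma)\in\mathcal O_r$, and it is closed under intersection. By (T1) the preimage is contractible, and (T2) applies. $\square$

For $B\in\mathcal O$, let $\lambda_f$ be the value of $\lambda$ at its $f$-end. Given a set $A$ of facets, obtain $B^{+A}$ by moving the $f$-end outward by $\lambda_f$ for every $f\in A$. Obtain $B^{-A}$ by moving these ends inward instead; it may be empty. For a side $t$ that is $\succeq$ all sides of $B$, define the simplicial complexes
$$\Lambda^-(B)=\{A\mid B^{-A}\cap S\ne\emptyset\},\qquad \Lambda^+_t(B)=\{A\mid\text{all sides of }B^{+A}\text{ are}\preceq t\}.$$
Here $\{\emptyset\}$ represents the empty space. Call $B$ *essential* if the join $\Lambda^-(B)*\Lambda^+_t(B)$, formed on disjoint vertex sets, is not contractible for some such $t$.

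**Lemma 4.2.** *Suppose that $\mathcal B\subseteq\mathcal O$ contains all essential boxes, and contains every ancestor in $\mathcal O$ of each of its members. Then the inclusion $P(\mathcal B_r)\subseteq P(\mathcal O_r)$ is a homotopy equivalence for every $r$.*

*Proof.* Let $t$ be the $\prec$-largest side of length at most $2r$. Delete the boxes of $\mathcal O_r\setminus\mathcal B$, with the cells containing them, in order of increasing $\sum_f\lambda_f$. Consider the moment at which $B$ is deleted.

Every vertex of a cell other than its root is an ancestor of the root and has a larger sum. So no cell with root $B$ has been deleted yet. Conversely, suppose that a cell containing $B$ has a different root. That root is not in $\mathcal B$, since $B\notin\mathcal B$, and so it has already been deleted. The remaining cells at $B$ are thus exactly the cells of $P(\mathcal O_r)$ with root $B$.

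A cell with root $B$ is specified by the sets $A^-$ and $A^+$ of facets whose factors contain the inward and the outward parent, respectively. Its smallest and largest vertices are $B^{-A^-}$ and $B^{+A^+}$. Hence the pairs $(A^-,A^+)$ that occur are those with $A^-\in\Lambda^-(B)$ and $A^+\in\Lambda^+_t(B)$. These two conditions also ensure that the parents involved lie in $[1,n]$.

The link of $B$ is therefore $\Lambda^-(B)*\Lambda^+_t(B)$, which is contractible because $B$ is not essential. Since the cells are convex polytopes, the union of those containing $B$ is a cone with apex $B$. Its base is the union of their faces that miss $B$, and radial projection identifies this base with the link. Deleting $B$ removes a cone over a contractible subcomplex, so the inclusion of what remains is a homotopy equivalence. $\square$

The next lemma connects essential boxes to the count of Section 3.

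**Lemma 4.3.** *Every essential box is a seed.*

The proof is in Appendix A. Non-contractibility of $\Lambda^-$ supplies a set of pins inside the box, and non-contractibility of $\Lambda^+_t$ supplies a rounding for which these pins are critical.

**Theorem 4.4.** *For every finite $S\subseteq(\mathbb R^d,\ell_\infty)$, the flag filtration $K^{Dy}_r$ is homotopy equivalent to the Čech filtration. In particular, their persistence diagrams agree in all homological degrees.*

*Proof.* By Lemma 4.3, the set $\mathcal A$ contains all essential boxes. An ancestor of an ancestor is an ancestor, so Lemma 4.2 applies to $\mathcal A$. Combine it with Lemma 4.1. $\square$

**Number of Dyadic simplices.**

**Proposition 4.5.** *The complex $\bigcup_rK^{Dy}_r$ has $O(n^m\log^{4d}n)$ simplices.*

*Proof.* There are $(h+1)^{2d}$ choices of $\mu$. By Theorem 3.3 each has $O(n^m)$ critical simplices, and each of these gives at most $3^{2d}$ seeds.

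If $v'$ is obtained from $v$ by passing to parents, then $|v'-v|<\lambda(v')$. This follows by induction, since $\lambda$ at least doubles at each step. For each $j<h$, at most one odd multiple of $2^j$ is at distance less than $2^j$ from $v$. So a box has at most $h^{2d}$ ancestors, and $|\mathcal A|=O(n^m\log^{4d}n)$.

Each box is the root of at most $4^{2d}$ cells. Each cell is a product of $2d$ simplices of dimension at most two, so its barycentric subdivision has bounded size. $\square$

*Remark.* A norm whose unit ball is a polytope with $2d$ facets embeds isometrically in $(\mathbb R^d,\ell_\infty)$. The upper bounds of Sections 3 and 4 therefore hold for Vietoris–Rips filtrations in every such norm.

## 5. Alpha Flag and Minibox Complexes in Higher Degrees

The Alpha flag and Minibox complexes satisfy $K^A_r\subseteq K^{AF}_r\subseteq K^M_r\subseteq K^{\check C}_r$ by [4]. A standard nerve argument shows that their errors in higher degrees consist only of extra points.

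**Proposition 5.1.** *Let $L_r$ be a filtration with $K^A_r\subseteq L_r\subseteq K^{\check C}_r$. In every degree, the Čech persistence module is a direct summand of the persistence module of $L_r$. Hence the Čech diagram is a sub-multiset of the diagram of $L_r$.*

*Proof.* For a finite family $\mathcal U=\{U_p\}$ of compact polyhedra, consider the blowup complex
$$\Delta(\mathcal U)=\bigcup_\sigma\Big(\bigcap_{p\in\sigma}U_p\Big)\times|\sigma| .$$
Its projection to $\bigcup_pU_p$ is a homotopy equivalence. Its projection to the nerve is one as well if all non-empty intersections are contractible [2].

The families $\mathcal V_r=\{\overline{B_r(p)}\cap V_p\}$ and $\mathcal U_r=\{\overline{B_r(p)}\}$ consist of compact polyhedra and have the same union. The members of $\mathcal U_r$ are convex. So both maps in $\Delta(\mathcal V_r)\subseteq\Delta(\mathcal U_r)\to K^{\check C}_r$ are homotopy equivalences. Their composite factors as
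$$\Delta(\mathcal V_r)\to K^A_r\subseteq L_r\subseteq K^{\check C}_r,$$
compatibly with the inclusions in $r$. Hence the map of persistence modules $H_k(L_r)\to H_k(K^{\check C}_r)$ has a section. $\square$

## 6. Algorithms

We work in the real RAM model, with field operations at unit cost. A range tree on $S$ counts the points in a box, and finds the extreme one in any direction, in polylogarithmic time [5].

**Proposition 6.1.** *The Dyadic filtration can be constructed in $O(n^{\max\{2,d-1\}}\operatorname{polylog}n)$ time.*

*Proof.* It suffices to list the critical simplices of each order $\prec_\mu$. The seeds, their ancestors and the cells can then be generated in $O(n^m\operatorname{polylog}n)$ time.

Fix $\mu$ and sort the $O(n^2)$ sides. Run through the $O(n^{d-1})$ choices of $a$, $\epsilon$ and $(y^i)_{i\ne a}$. Let $[\alpha,\beta]$ be the smallest interval containing the $a$-th coordinates of the chosen points.

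For a side $t$ in direction $a$ and for $i\ne a$, let $E_i(t)$ be the largest side $\preceq_\mu t$ in direction $i$ with $(\epsilon_ii)$-end $y^i_i$. If there is none, let $E_i(t)$ be empty. Put
$$Z(t)=\{x\in S\mid x_i\in E_i(t)\text{ for all }i\ne a\}.$$
Let $u(t)$ be the largest $a$-th coordinate below $\alpha$ in $Z(t)$, or $0$ if there is none. Let $v(t)$ be the smallest one above $\beta$, or $n+1$ if there is none.

Suppose that a critical simplex has the chosen data and top side $t$. The only points of $Z(t)$ with $a$-th coordinate in $t$ are its pins. By (1), $q_a=u(t)$. Moreover, $p_a=\beta$ if $p$ is among the chosen points, and $p_a=v(t)$ otherwise. Hence
$$t=[u(t),\beta]\qquad\text{or}\qquad t=[u(t),v(t)].$$
As $t$ increases, $Z(t)$ grows and both right-hand sides shrink. So each equation has at most one solution, which binary search finds in polylogarithmic time. We check each candidate by computing its pins and counting the points in its box $Q_\mu$. $\square$

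**Corollary 6.2.** *If $N\times N$ matrices can be multiplied in $O(N^\omega)$ field operations, with $\omega>2$, then all $\ell_\infty$-Čech diagrams of $S$ can be computed in $O(n^{\omega m}\operatorname{polylog}n)$ time.*

*Proof.* The diagrams of a filtration with $N$ simplices can be computed in $O(N^\omega)$ time [16]. Apply this to the Dyadic filtration, and note that $\max\{2,d-1\}\le2m$. $\square$

## 7. Discussion

The restriction to degrees zero and one in [4] can be removed in every dimension by changing the complex. The optimal worst-case size of a filtered CW model is $\Theta(n^{\lfloor d/2\rfloor})$, and flag filtrations attain the same exponent.

Three questions remain open. First, we do not know whether the factor $\log^{4d}n$ can be removed for simplicial models. It is large at practical input sizes, and we make no claim about practical performance. Second, the vertices of the Dyadic complex are cells of $\Gamma^{2d}$, not points of $S$. We do not know whether a subfiltration of the Čech filtration can achieve the same exponent. Third, our construction takes longer than the size of its output. Listing critical simplices in $O(n^m\operatorname{polylog}n)$ time would close this gap.

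## Appendix A. Essential Boxes

*Proof of Lemma 4.3.* Let $B$ be essential, as witnessed by the side $t$. A join with a contractible factor is contractible, so neither $\Lambda^-(B)$ nor $\Lambda^+_t(B)$ is contractible.

**Step 1: the complex $\Lambda^+_t(B)$.** This complex is a join, over the directions $i$, of subcomplexes of the edge $\{+i,-i\}$. No factor is contractible, so each is either $\{\emptyset\}$ or two isolated vertices. Let $J$ be the set of directions of the second kind.

For $f=\pm i$, let $E_f$ be the $i$-th side of $B^{+\{f\}}$ if $i\in J$, and the $i$-th side of $B$ otherwise. In both cases,
$$E_f\preceq t,\quad\text{and moving the $(-f)$-end of $E_f$ outward by $\lambda_{-f}$ gives a side}\succ t. \tag{4}$$
Replace $t$ by the largest of the $2d$ sides $E_f$. This preserves (4), which is all we use about $t$ from now on. Write $t=E_{f_a}$, where $a$ is the direction of $t$ and $f_a\in\{+a,-a\}$.

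**Step 2: the complex $\Lambda^-(B)$.** Say that $x\in B$ is *near* the facet $f$ if $x\notin B^{-\{f\}}$. The $f$-end of $B$ is an odd multiple of $\lambda_f$, which gives the following.

> (5) If $x$ is near $f$, then rounding its coordinate toward $f$ to a multiple of $\lambda_f$ gives the $f$-end of $B$. Rounding it to a multiple of $2\lambda_f$ gives the $f$-end of $B^{+\{f\}}$.

A set $\sigma\subseteq B\cap S$ is *spanning* if it has a point near every facet. If a single point $x$ is spanning, then (5) gives $B=\{x\}^\mu$ for $\mu_f=\lambda_f$, so $B$ is a seed. Assume from now on that every spanning set has at least two points.

The non-empty sets that are not spanning form a complex $N$. It is the union of the full simplices on the sets $B^{-\{f\}}\cap S$, and the nerve of this cover is $\Lambda^-(B)$. By (T1), $N$ is not contractible.

For a spanning set $\sigma$, let $p$ and $q$ be its highest and lowest points in the direction $a$ of Step 1. Define $\epsilon_i$ and $y^i$ from $p,q$ as in Section 2, and put $\pi=\{q,y^1,\dots,y^d\}$. The set $\pi$ determines $p$, $q$, $\epsilon$ and the $y^i$. Group the spanning sets into classes according to $\pi$. The class of $\pi$ consists of the spanning sets between $\pi$ and $R\cap S$, where
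$$R=\{x\in B\mid x_a\ge q_a\text{ and }\epsilon_ix_i\le\epsilon_iy^i_i\text{ for all }i\}.$$

For $i\ne a$, put $f_i=\epsilon_ii$. Since $\sigma$ is spanning, the points $p$, $q$ and $y^i$ are near $+a$, $-a$ and $f_i$, respectively. Let $H$ be the set of facets to which no point of $\pi$ is near. Then $H\subseteq\{-f_i\mid i\ne a\}$ and $\pi\subseteq B^{-H}$. A set between $\pi$ and $R\cap S$ is spanning exactly when it has a point near each facet in $H$. So if $R\cap B^{-H}\cap S$ contains a point $z\notin\pi$, adding or removing $z$ pairs up the class.

Sort the classes by $p_a-q_a$ and then by $\sum_i\epsilon_iy^i_i$. As in Theorem 3.2, a face of a spanning set lies in $N$, in the same class, or in an earlier class. If every class had a point $z$ as above, then (T3) would collapse the full simplex on $B\cap S$ to $N$. This is impossible, because $N$ is not contractible. Hence some class satisfies
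$$R\cap B^{-H}\cap S=\pi. \tag{6}$$
Fix this class.

**Step 3: the rounding.** Put $\mu_f=2\lambda_f$ if $f\in H$, or if $f=f_i$ for some $i\in J$. Here $i=a$ is allowed, with $f_a$ as in Step 1. For all other facets put $\mu_f=\lambda_f$. By (5),
$$[q_a,p_a]^\mu=E_{f_a}=t.$$

Let $i\ne a$, and let $E$ be any side in direction $i$ whose $f_i$-end is $y^i_i$. By (5), the sides $E^\mu$ and $E_{f_i}$ have the same $f_i$-end. The other end of $E^\mu$ is a multiple of $\lambda_{-f_i}$, so there are two possibilities.

- It does not extend beyond the $(-f_i)$-end of $B$. Then $E^\mu\subseteq E_{f_i}$, and $E^\mu\prec t$ by (4). The inequality is strict because the directions differ.
- It extends beyond that end by at least $\lambda_{-f_i}$. Then $E^\mu\succ t$ by (4).

The outermost multiple of $\mu_{-f_i}$ that does not extend beyond the $(-f_i)$-end of $B$ is the $(-f_i)$-end of $B^{-H}$. Therefore
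$$E\prec_\mu[q_a,p_a]\iff E\text{ does not extend beyond the $(-f_i)$-end of }B^{-H}. \tag{7}$$

Since $\pi\subseteq B^{-H}$, statement (7) shows that the top side of $\pi$ for $\prec_\mu$ is $[q_a,p_a]$. So the data of $\pi$ for $\prec_\mu$ are the $p,q,\epsilon,y^i$ of Step 2, and $\operatorname{pin}(\pi)=\pi$. Applying (7) again gives $Q_\mu(\pi)=R\cap B^{-H}$. By (6), $\pi$ is critical for $\prec_\mu$.

Finally, compare $Q_\mu(\pi)^\mu$ with $B$. Its $f$-end lies $\lambda_f=\mu_f/2$ further out when $f=f_i$ with $i\in J$. It lies $\lambda_f=\mu_f/2$ further in when $f\in H$. All other ends agree with those of $B$. Hence $B$ is a seed. $\square$
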